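\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\allowdisplaybreaks

\newcommand{\startpara}[1]{{\vskip5pt\noindent{\bf #1.}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mach}{\mathsf{M}}
\newcommand{\Hw}{\mathsf{H}}
\newcommand{\Vw}{\mathsf{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fout}{\mathit{out}}
\newcommand{\fin}{\mathit{in}}
\newcommand{\lowV}{\underline{V}}
\newcommand{\uppV}{\overline{V}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\maj}{maj}

\title{Partially Observable Stochastic Games with Positive Probabilities:
Undecidability and Non-Existence of Long-Run Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Partially Observable Stochastic Games with Positive Probabilities}
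\institute{}

\begin{document}
\maketitle

\begin{abstract}
Partially observable stochastic games (POSGs) model agents that act on imperfect
perception of a shared environment. Their long-run analysis is undecidable in
general, and a standard remedy is to assume noise. We study the strongest form of
this assumption: after any state and joint action, every combination of next state
and observations has positive probability. If actions and observations are public,
or if one agent is fully informed, such a game has a uniform value, which is
independent of the initial state and can be approximated. We prove that all three
conclusions fail when both agents perceive privately. Approximating the long-run
average value is undecidable, even if one agent is blind; the value can depend on
the initial state; and it need not exist. The proofs rest on a finite channel with
positive probabilities on which a sender can keep a secret perfectly hidden for
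ever, but cannot change it without leaking it to a passive receiver.
\end{abstract}

\section{Introduction}

\noindent
Agents with learnt perception see their environment through noisy, private
observations. \emph{Partially observable stochastic games} (POSGs) are the standard
model for two such agents with opposing goals. Most positive results concern games
in which one belief over states summarises the past. This holds for
\emph{one-sided} POSGs~\cite{HBKK23}, where one agent is fully informed, and for
their extension with neural perception by Yan et al.~\cite{YSNPK24}, who propose
restricted \emph{two-sided} models as a next step. It also holds when all actions
and observations are public.

For a fixed discount factor, the value of any finite POSG can be approximated by
truncating the game. Systems that run indefinitely call for \emph{long-run average}
objectives, and here the difficulties are qualitative. Approximation is undecidable
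for a single agent~\cite{MHC03}, and games may have no value~\cite{AM95,Zil16}.

These negative results rely on transitions of probability zero, which let the hidden
state retain information for ever. Real dynamics and sensors are noisy, and noise is
known to help. Chatterjee et al.~\cite{CLSZ26} show that games with public actions
and observations that satisfy a Doeblin condition have a \emph{uniform value},
independent of the initial belief, and they give an approximation algorithm. This
covers all such games with positive probabilities. The same conclusions hold for
positive one-sided games (Proposition~\ref{prop:onesided}).

Noise is therefore a natural candidate for the restriction under which two-sided
games become tractable. To our knowledge, it was open whether it suffices. We show
that it does not, even if no state, observation or combination of them is ever
impossible.

\startpara{Contributions}
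We prove three results about positive two-sided POSGs. First, no algorithm
approximates their long-run values, even when one agent observes nothing
(Theorem~\ref{thm:undec}). Thus, under noise, one-sidedness marks a boundary of
computability. Second, the long-run value can depend on the initial state, although
every state can follow every other in one step (Theorem~\ref{thm:nonerg}). Third,
the uniform value need not exist, even from a commonly known initial state
(Theorem~\ref{thm:novalue}).

All three follow from one construction, a \emph{commitment channel}
(Theorem~\ref{thm:channel}). It remembers a single step and all its outputs are
noisy. Nevertheless, it forces a sender who wants to protect a secret to maintain an
infinite hierarchy of authenticated records, in which we embed a computation.

\startpara{Related work}
Finite stochastic games with full observation have a uniform value~\cite{MN81}, as
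do POMDPs~\cite{RSV02}. Existence fails with permanent private information on both
sides~\cite{AM95}, and also with a hidden state and public observations~\cite{Zil16}.
The positive results under mixing assumptions in~\cite{Saha14,CLSZ26} require common
observations. In~\cite{CLSZ26} a weaker notion of ergodicity is shown to be
insufficient, by an example that is not positive. For two-sided POSGs, heuristic
search is available for finite horizons~\cite{DBDS23}.

Our construction borrows from several areas. The phenomenon resembles G\'acs's
refutation of the positive rates conjecture for cellular automata~\cite{Gacs01}, from
which we take the idea of a hierarchy of scales. Forcing hierarchy and computation by
local rules goes back to~\cite{Berger66,Robinson71}, and we encode numbers as
frequencies with bounded carries following Kari~\cite{Kari16}. Gensbittel et
al.~\cite{GPR22} enforce truthful reports along long chains of private signals in
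one-shot games, and our signatures play a similar role. Recursive authentication by
short names is due to Merkle~\cite{Merkle87}, and our tokens are secret shares with
spot checks, in the spirit of~\cite{RB89}. Commitment from noisy channels is
classical~\cite{CK88}. The difference here is that the receiver is passive, one finite
channel must work at all times, and cheating must itself leak the secret. Randomised
thresholds as a way to control adaptivity come from~\cite{DFHPRR15}, and the last
step of Theorem~\ref{thm:novalue} uses the information-exhaustion argument
of~\cite{AM95}.

\section{Background}

\startpara{POSGs}
A (finite, zero-sum) POSG is a tuple $(S,A_1,A_2,O_1,O_2,\delta,r)$ of states,
actions, observations, a transition kernel and a reward function. The initial state
is known to both agents. In state $s$ they simultaneously choose
$a=(a_1,a_2)\in A_1{\times}A_2$, and agent~2 pays $r(s,a)$ to agent~1. The next state
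and the observations are drawn with probability $\delta(s',o_1,o_2\mid s,a)$, and
agent~$i$ sees only $o_i$. A \emph{strategy} $\sigma_i$ chooses actions from
agent~$i$'s past actions, observations and private randomness. Agent~$i$ is
\emph{blind} if $|O_i|=1$. In the \emph{one-sided} variant, agent~2 also sees the
states and the actions and observations of agent~1.

\startpara{Objectives and values}
Let $\gamma_n(s,\sigma_1,\sigma_2)$ be the expected average of the first $n$ rewards
from state $s$. The \emph{lower} and \emph{upper long-run values} are
\[
\lowV(s)=\sup_{\sigma_1}\liminf_{n}\inf_{\sigma_2}\gamma_n(s,\sigma_1,\sigma_2),
\qquad
\uppV(s)=\inf_{\sigma_2}\limsup_{n}\sup_{\sigma_1}\gamma_n(s,\sigma_1,\sigma_2).
\]
If they agree, this number is the \emph{uniform value}. The interval between them
contains all limit points of the $n$-stage values, and of the normalised discounted
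values as the discount factor tends to~$1$.

\startpara{Two-counter machines}
A step of a two-counter machine $\mach$ reads the control state and tests both
counters for zero. It then sets the next control state and adds
$\Delta_a\in\{-1,0,1\}$ to counter $a\in\{1,2\}$, never decrementing a zero. The
machine starts in a non-halting state with both counters zero. Halting is
undecidable~\cite{Minsky67}.

\startpara{Concentration}
We use two standard inequalities~\cite{McD89}. If changing the $m$th of some
independent variables changes $f$ by at most $c_m$, then
$\Prob(|f-\E f|\ge a)\le2\exp(-2a^2/\sum_m c_m^2)$ (bounded differences). A sum of
$n$ martingale differences, each bounded by $c$ in absolute value, is at most $-a$
with probability at most $\exp(-a^2/(2nc^2))$ (Azuma).

\section{Values of Positive POSGs}\label{sec:values}

\begin{definition}[Positive POSG]
A POSG is \emph{positive} if $\delta(s',o_1,o_2\mid s,a)>0$ for all
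$s,s',a,o_1,o_2$.
\end{definition}

\noindent
For comparison, we start with the elementary one-sided case. All proofs are in
Appx.~\ref{app:proofs}.

\begin{proposition}[One-sided games]\label{prop:onesided}
A positive one-sided POSG has a uniform value, independent of the initial state. It
differs from the $n$-stage value by at most $2\|r\|_\infty/(pn)$, where $p$ is the
smallest entry of $\delta$.
\end{proposition}

\startpara{Two-sided games}
Our main results are as follows.

\begin{theorem}[Undecidability]\label{thm:undec}
Given a two-counter machine $\mach$ and a rational $\varepsilon>0$, one can compute a
positive POSG with rational data, rewards in $[-2,2]$ and a blind agent~1, and a
state $s$, such that:
\begin{itemize}
\item if $\mach$ does not halt, then $\lowV(s)$ and $\uppV(s)$ are within
$\varepsilon$ of $0$;
\item if $\mach$ halts, then $\lowV(s)$ and $\uppV(s)$ are within $\varepsilon$ of
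$-1$.
\end{itemize}
Hence no algorithm approximates long-run values of positive POSGs to within any
constant smaller than $1/2$.
\end{theorem}

\begin{theorem}[Dependence on the initial state]\label{thm:nonerg}
For every $\varepsilon>0$ there is a positive POSG with states $s,s'$ such that
$\lowV(s),\uppV(s)$ are within $\varepsilon$ of $0$ and $\lowV(s'),\uppV(s')$ are
within $\varepsilon$ of $-1$.
\end{theorem}

\begin{theorem}[No value]\label{thm:novalue}
For every $\varepsilon>0$ there is a positive POSG with a state $s$ such that
\[
\sup_{\sigma_1}\inf_{\sigma_2}\limsup_n\gamma_n(s,\sigma_1,\sigma_2)\le\varepsilon,
\qquad
\inf_{\sigma_2}\sup_{\sigma_1}\liminf_n\gamma_n(s,\sigma_1,\sigma_2)\ge\tfrac14-\varepsilon .
\]
In particular, a positive POSG need not have a uniform value.
\end{theorem}

\startpara{Neural perception}
These results apply to the two-sided analogue of the model of~\cite{YSNPK24}. Add the
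last pair of observations to the state and place the resulting states at distinct
points of $\mathbb{R}$. Every point then follows every other with positive
probability. Each agent's percept is a function of the current point, and any
function on finitely many points is computed by a ReLU classifier.

\startpara{Commitment channels}
Let $\Theta=\{\pm1\}^2$, a group under coordinatewise multiplication.

\begin{definition}[Channel]
A \emph{positive channel} consists of finite sets $X$ and $Z$, a start symbol
$*\notin X$, probabilities $W(z\mid x^-,x)>0$ for $z\in Z$, $x^-\in X\cup\{*\}$ and
$x\in X$, and a \emph{secret} $\theta(x)=(k(x),\omega(x))\in\Theta$ for each
$x\in X$. We put $\omega(*)=0$. Given $x_0\in X\cup\{*\}$ and inputs
$x_1,x_2,\ldots\in X$, the outputs $z_v\sim W(\cdot\mid x_{v-1},x_v)$, $v\ge1$, are
independent. The \emph{initial secret} is $\theta(x_1)$ if $x_0=*$, and $\theta(x_0)$
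otherwise.
\end{definition}

\noindent
A \emph{decoder} is a randomised map from $z_1,\dots,z_t$ to $\{-1,0,1\}$.

\begin{theorem}[Commitment]\label{thm:channel}
Given $\mach$ and a rational $\varepsilon>0$, one can compute a positive channel with
rational probabilities and the following properties.
\begin{enumerate}
\item[(a)] \emph{Binding.} There is a decoder such that, for all $t$ and all
$x_0,\dots,x_t$, with probability at least $1-\varepsilon$ either it returns
$\omega(x_t)$, or it returns $0$ and $\theta(x_t)$ is the initial secret.
\item[(b)] \emph{Hiding.} If $\mach$ does not halt, then for each $\theta\in\Theta$
there is a random input sequence with $x_0=*$ and constant secret $\theta$, such that
the law of $(z_v)_{v\ge1}$ does not depend on $\theta$.
\item[(c)] \emph{Exposure.} If $\mach$ halts, there are a decoder and $t_0$ such
that, for all $t\ge t_0$ and all $x_0,\dots,x_t$, it returns $\omega(x_t)$ with
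probability at least $1-\varepsilon$.
\end{enumerate}
\end{theorem}

\startpara{Motivating example: An alarm}
If zero probabilities were allowed, (a) and (b) would be easy: output $\omega(x_v)$
when the secret changes, and a blank otherwise. In a positive channel any such alarm
also rings by chance at a constant rate, and one change at a random time is lost
among the false alarms. A change must therefore leave an unbounded amount of
evidence, although the channel remembers only one step. Our channel obliges the
sender to carry this evidence.

\startpara{From channels to games}
In our games the state is the previous input, and an agent earns rewards by guessing
the opponent's bit $\omega$. The next lemma makes the state transitions positive too.

\begin{lemma}[Positive transitions]\label{lem:positive}
Suppose that in a POSG the next state is a function of the joint action, and every
pair of observations always has positive probability. For any $\varepsilon>0$ there
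is a positive POSG on the same sets, with rewards bounded by $2\|r\|_\infty$, in which
the expected reward of each stage differs by at most $\varepsilon$, for all initial
states and strategies. For rational data it is rational and computable.
\end{lemma}

\section{A Commitment Channel}\label{sec:channel}

\noindent
The sender issues \emph{packets} and must present them again after delays of all
scales. We call such an obligation a \emph{wire}. The channel cannot check wires, but
two devices let the receiver do so. \emph{Tokens} show that many wires are broken, as
happens when the secret changes. \emph{Signatures} make a broken wire leak $\omega$,
provided that a short \emph{name} arrives intact. Names travel along shorter wires.

Fix $U=2^{300}$, $b=U/2$ and $\ell_j=U^j$. A residue in $\mathbb{Z}_U$ is \emph{low}
if it lies in $\{0,\dots,b-1\}$, and \emph{high} otherwise. The parameter $\Lambda$ is
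a large power of $U$, chosen last. We write $C$ for constants that are computable
from $\mach$ and $\varepsilon$ and do not depend on $\Lambda$.

\startpara{Packets}
A \emph{frame} in $\mathbb{R}^d$ consists of an orthonormal basis and its negatives.
\emph{Names} are the elements of one frame $\cF$. A \emph{token} for $\theta$ is a
triple in $\Theta^3$ with product $\theta$. There are two \emph{types}, $\Hw$
(horizontal) and $\Vw$ (vertical). A \emph{packet} of type $T$ for a message $m$ is a
triple $(u,\lambda,w)$ of a name, a token and a \emph{signature} $w$ from a frame
$\cF_{T,m,\lambda}$. The messages, defined below, consist of a fixed number of names
and of data whose size does not depend on $d$. So the number of frames is polynomial
in~$d$.

\begin{lemma}[Frames]\label{lem:frames}
One can compute $d$ and rational frames such that $|\langle w,w'\rangle|\le1/4$
whenever $w$ and $w'$ belong to different frames.
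\end{lemma}

\noindent
In particular, a signature determines its message and token. For a name $u$ and
signatures $w\ne w'$ we have
\begin{equation}\label{eq:sig}
\langle u+w,u-w\rangle=0,\qquad \langle u+w,u-w'\rangle\ge\tfrac14 .
\end{equation}

\startpara{Inputs}
A \emph{core} consists of:
\begin{itemize}
\item a \emph{label} $(f,c)\in\{0,1\}\times\mathbb{Z}_U$, whose parts are the
\emph{flag} and the \emph{phase};
\item a triple of names $\fout=(\mathit{new},\mathit{old},\mathit{vert})$;
\item a \emph{mode} $q$, i.e., a non-halting control state together with a claim
``zero'' or ``non-zero'' for each counter;
\item \emph{marks} $\mu_1,\mu_2\in\{0,1\}$ and integer \emph{carries}
$\nu_1,\nu_2\in[-3U,3U]$;
\item a field $\fin$ holding a triple of names, a non-halting control state and two
marks.
\end{itemize}
The \emph{summary} of a core is its own $\fout$, control state and marks, so it has
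the format of $\fin$. An input consists of a secret $\theta$, cores numbered
$0,\dots,U$, one further name called the \emph{relay}, and four packets whose tokens
are tokens for $\theta$. Brackets refer to the numbered cores. The messages of the
packets are:
\begin{center}
\begin{tabular}{l|l|l}
 & \ issued & \ presented\\\hline
type $\Hw$ \ & \ cores $0,\dots,U-1$ & \ cores $1,\dots,U$\\
type $\Vw$ \ & \ summary of core $0$ \ & \ $\fin[0]$
\end{tabular}
\end{center}
The set $X$ consists of the inputs that satisfy the following rules.
\begin{enumerate}
\item[(I1)] $f[n]=f[0]$, $q[n]=q[0]$ and $c[n]=c[0]-n$ for all $n$.
\item[(I2)] If $c[0]$ is low, $\fout[0].\mathit{old}=\fout[U].\mathit{new}$. If
$c[0]$ is high, $\fout[0]$ is the triple of names in $\fin[b-1]$.
\item[(I3)] If $c[1]$ is low, the presented $\Vw$-name is $\fout[1].\mathit{vert}$.
\item[(I4)] If $f[0]=0$, the mode is the initial control state with both claims
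``zero''. If counter $a$ is claimed zero then $\mu_a[0]=1$, and otherwise
$\mu_a[0]\mu_a[1]=0$.
\item[(I5)] If $c[1]$ is low, the control state in $\fin[0]$ is the one to which
$\mach$ moves from mode $q[0]$, and the increments $\Delta_a$ of this step satisfy
\[
2^{1-\Delta_a}\textstyle\sum_{n=0}^{U-1}\mu_a[n]-2U\cdot\fin[0].\mu_a=\nu_a[0]-\nu_a[U].
\]
\end{enumerate}
The set $X$ is not empty: take $c[0]=0$, the initial mode, equal names and all
marks~$1$. We write $f(v)$, $c(v)$, $\fout(v)$, $\fin(v)$ for the fields of core~$0$
of $x_v$, and $\theta_v$, $\omega_v$ for $\theta(x_v)$, $\omega(x_v)$.

\startpara{Violations}
There is a \emph{violation} at time $v\ge1$, written $\chi_v=1$, if $x_{v-1}\ne*$ and
one of the following fails. Otherwise $\chi_v=0$.
\begin{enumerate}
\item[(D1)] $\theta_v=\theta_{v-1}$ and $f(v)\ne f(v-1)$.
\item[(D2)] If $f(v)=1$, the issued $\Hw$-name, presented $\Hw$-name and issued
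$\Vw$-name at $v$ form the triple $\fout(v-1)$, and the relay at $v$ is the $\Hw$-name
issued at $v-1$.
\item[(D3)] If $f(v)=0$, the $\Hw$-name presented at $v$ is the relay at $v-1$.
\end{enumerate}

\startpara{Outputs}
To take a \emph{reading} of $\xi\in[-1,1]^m$, choose a coordinate $p$ uniformly and a
sign $\varsigma$ with mean $\xi_p/2$, and return $2m\varsigma$ times the $p$th unit
vector. A reading has mean $\xi$, and its law is positive and affine in $\xi$. The
output $z_v$ is a list of independent readings, in two groups. The \emph{test
readings} are:
\begin{itemize}
\item one reading of $\one[(f(v),c(v))\in B]$ for each set $B$ of labels, one of
$\chi_v$, and one of each of the four tokens, viewed as the indicator vector in
$\{0,1\}^{12}$ of its three entries; together these are denoted $\zeta_v$;
\item $\Lambda^3$ further readings of $\chi_v$, with average $\alpha_v$.
\end{itemize}
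The \emph{leak readings} are:
\begin{itemize}
\item a second reading of $\one[(f(v),c(v))\in B]$ for each $B$;
\item for each type, one reading of $(u+w)/2$ for the issued packet $(u,\lambda,w)$,
and one of $\omega_v(u'-w')/2$ for the presented packet $(u',\lambda',w')$;
\item $\Lambda^3$ readings each of $\omega_v\chi_v$ and of $\omega_{v-1}\chi_v$, with
averages $\beta_v$ and $\beta_v^-$.
\end{itemize}
This defines a positive channel with rational probabilities.

\startpara{Heights and wires}
Fix any input sequence. The \emph{height} $h(v)$ of a time $v\ge1$ is $0$ if
$f(v)=0$. Otherwise it is $1+\min\{j\ge0: c(v-\ell_j)\text{ is low}\}$, where phases
before time $1$ count as low. If $h(v)=j$, the following \emph{wires} end at $v$,
provided that their sources are at least $1$:
\begin{itemize}
\item an $\Hw$-wire of \emph{level} $j$ with source $v-2\ell_j$;
\item if $c(v)-1$ is low, a $\Vw$-wire of level $j+1$ with source $v-\ell_j$.
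\end{itemize}
A wire is \emph{good} if the packet of its type presented at its end equals the one
issued at its source, and \emph{bad} otherwise. A bad wire is \emph{fresh} if the two
names agree. An interval of times in $[1,\infty)$ is \emph{$j$-sound} if it contains
no violation and no end of a bad wire of level less than $j$.

In the intended behaviour, the times of height $j$ form arithmetic progressions of
difference $2\ell_j$. Along each one the phase counts modulo $U$, and core $n$ is a
copy of core $0$ from $n$ steps earlier. The midpoint after a low phase has height
$j+1$, and the midpoint after a high phase is higher still. The rules enforce this
structure one level at a time.

\begin{lemma}[Hierarchy]\label{lem:hier}
\begin{enumerate}
\item[(a)] If $[v-2\ell_j,v]$ is $j$-sound and one of the times $v-\ell_j,v$ has
height at least $j$, then one of them has height $j$ and the other has greater height.
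\item[(b)] If $[v-8\ell_j,v]$ is $j$-sound, every bad wire of level $j$ ending at $v$
is fresh.
\item[(c)] If $\mach$ halts after $j_0$ steps, then $(j_0{+}1)$-sound intervals have
length bounded independently of the inputs.
\end{enumerate}
\end{lemma}

\startpara{Certificates}
We compare $\theta_y$ with $\theta_{y-2\ell_j}$, for $y>5\ell_j$, along many paths.
Given $e\in\{0,1\}$ and $n\in\{0,\dots,U-1\}^j$, put $p_0=y-e$ and
$p_{i+1}=p_i-(2n_i+1)\ell_i$. The \emph{ladder} goes back from $y$ to $p_j$. It takes
one unit step if $e=1$ and then, for each $i<j$, takes $n_i$ $\Hw$-steps of length
$2\ell_i$ and one $\Vw$-step of length $\ell_i$. The \emph{path} consists of the
ladder, its translate by $-2\ell_j$, and the $\Hw$-step between $p_j-2\ell_j$ and
$p_j$. It lies in $[y-5\ell_j,y]$.

The \emph{cost} of a step of type $T$ is the number of entries in which the $T$-token
issued at its earlier end differs from the one presented at its later end. The cost of
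a unit step is $\chi$ at its later end. The pair $(e,n)$ is \emph{valid} if $f(y)=e$
and $c(p_i)-n_i-1$ is low for all $i<j$. Whatever the inputs, exactly $b^j$ pairs are
valid. Let $T_j(y)\ge0$ be the average total cost of their paths.

\begin{lemma}[Certificates]\label{lem:cert}
\begin{enumerate}
\item[(a)] If $\theta_y\ne\theta_{y-2\ell_j}$, then $T_j(y)\ge1$.
\item[(b)] If $[y-8\ell_j,y]$ is $(j{+}1)$-sound, then $T_j(y)=0$.
\item[(c)] There are unbiased estimators $\widehat T_j(y)$ that depend only on
$\zeta_{y-5\ell_j},\dots,\zeta_y$. Changing one $\zeta_v$ changes them by at most
$C8^j$, summed in absolute value over all $y$.
\end{enumerate}
\end{lemma}

\section{Multiscale Decoding}\label{sec:decode}

\noindent
We now describe the decoder, for fixed $t$ and arbitrary fixed inputs. It follows
broken wires from coarse scales to fine ones. Either it finds a single time at which
the secret was reset, or it finds so many damaged places that their weak leaks
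together determine $\omega_t$.

A \emph{block} of level $i$ is an integer interval $((m-1)\ell_i,m\ell_i]$, and its
\emph{children} are its $U$ sub-blocks of level $i-1$. We write $rJ$ for $J$ together
with $r$ blocks on each side. A block is \emph{admissible} if $5J\subseteq[1,t]$, and
\emph{testable} if it is admissible or is a single time in $[1,t]$. The lemmas of this
section hold for all $\Lambda$ above a computable bound.

\subsection{Loads and Tests}

\noindent
Put $\rho_i=\max(\Lambda,\ell_i)$ and $\tau_i=\rho_i^{0.9}$. The \emph{load} of a
testable block $J$ of level $i$ is
\[
D(J)=\textstyle\sum_{y\in J}\big(\Lambda\chi_y+\sum_{j=0}^{i-2}T_j(y)\big).
\]
We call $J$ \emph{quiet} if $D(J)\le\tau_i$, and \emph{tame} if $D(J)\le3\tau_i$.

\begin{lemma}[Tame blocks]\label{lem:tame}
A tame block of positive level has a quiet child. In a tame block $J$, more than half
of the times have the same secret $\maj(J)$. Adjacent tame blocks of the same level
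have the same $\maj$, as do a tame block and a tame child.
\end{lemma}

\noindent
We write $\omega(J)$ for the second coordinate of $\maj(J)$.

\startpara{Tests}
Let $\widehat D(J)$ be $D(J)$ with $\alpha_y$ in place of $\chi_y$ and $\widehat T_j$
in place of $T_j$. A \emph{test} of $J$ uses fresh private randomness and
\emph{passes} with probability
\[
\big(1+\exp\big((\widehat D(J)-2\tau_i)/\rho_i^{0.7}\big)\big)^{-1}.
\]
It \emph{errs} if $J$ is quiet and fails, or is not tame and passes.

Tests at different levels reuse the same readings, so we must track the effect of
conditioning on them. Let $\kappa_i=\sum_{m\ge i}\rho_m^{-0.68}$. An \emph{$i$-tilt}
is a law of the readings whose density with respect to the true law is proportional to
$\exp F(\zeta,\alpha)$, where $F$ changes by at most $\kappa_i$ when one $\zeta_v$
changes, and by at most $\Lambda\kappa_i$ when one $\alpha_v$ changes. The true law and
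all $(i{+}1)$-tilts are $i$-tilts. Under a tilt, the leak readings keep their true law
and stay independent of the test readings.

\begin{lemma}[Tests]\label{lem:tests}
\begin{enumerate}
\item[(a)] Under an $i$-tilt, a test at level $i$ errs with probability at most
$\varepsilon_i=\exp(-\rho_i^{0.1})$.
\item[(b)] Conditioning an $(i{+}1)$-tilt on the outcomes of tests of distinct blocks
of level $i$ gives an $i$-tilt.
\end{enumerate}
\end{lemma}

\subsection{Local Estimators}

\noindent
An admissible block $\{v\}$ of level $0$ is \emph{dirty} if there is a violation at
$v-1$, $v$ or $v+1$. An admissible block $J$ of level $i\ge1$ is dirty if a bad wire
of level $i-1$ ends in $2J$, or if $3J$ contains a dirty block of level $i-1$. Other
admissible blocks are \emph{clean}.

We build an estimator $\Phi_J$ whose mean has sign $\omega(J)$ when $J$ is tame and
dirty. For level $0$, put $\Phi_{\{v\}}=\beta_{v-1}+\beta^-_{v+1}$. Now let $J$ have
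level $i\ge1$. The statement that a wire of given type and level $i-1$ ends at $v$ is
a conjunction of conditions on the labels at $i$ or fewer distinct times. Multiply the
corresponding leak readings of labels by $16$ times the inner product of two further
readings: that of $(u+w)/2$ at the would-be source and that of $\omega_v(u'-w')/2$ at
$v$. Let $\Psi_J$ be the sum of these products over both types and all $v\in2J$. Then
$|\Psi_J|\le P_i=640\,d^2\,2^i\ell_i$, and
\begin{equation}\label{eq:psi}
\E\Psi_J=\textstyle\sum 4\,\omega_v\langle u+w,u'-w'\rangle ,
\end{equation}
where the sum is over the wires of level $i-1$ with end $v\in2J$.

Bad wires that are not fresh can contribute to \eqref{eq:psi} with either sign, so we
give the lower levels a much larger weight. Test all $7U$ blocks of level $i-1$ in
$3J$. Call one of them \emph{linked} if it belongs to a sequence of consecutive passing
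blocks that includes a child of $J$. Put
\[
\Phi_J=\Psi_J+2(P_i+1)\textstyle\sum_{J'\text{ linked}}\Phi_{J'},
\]
where each $\Phi_{J'}$ performs its own tests. By induction, $\Phi_J$ uses only
readings in $4J$, and $|\Phi_J|\le M_i$, where $M_0=4$ and
$M_i=P_i+14U(P_i+1)M_{i-1}$. Note that $\log M_i\le C(i+1)^2$, which is negligible
against $\rho_i^{0.1}$.

\begin{lemma}[Local estimators]\label{lem:phi}
Let $J$ be an admissible block of level $i$. Under any $i$-tilt, $\E\Phi_J=0$ if $J$
is clean, and $\omega(J)\,\E\Phi_J\ge1$ if $J$ is tame and dirty.
\end{lemma}

\subsection{The Decoder}

\noindent
Let $N_0=1$ and
$N_i=\max\big(2N_{i-1},\lceil3200\,UM_{i-1}^2\,2^{i+2}/\varepsilon\rceil\big)$.
Algorithm~\ref{alg:decode} maintains a shrinking region $R_i\subseteq[1,t]$. A block of
level $i$ that meets $R_i$ is \emph{open} unless it is tested and passes. A \emph{run}
is a maximal sequence of consecutive open blocks. A run is \emph{kept} if, on each
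side, it either is bordered by a passing block, called a \emph{flank}, or reaches the
extreme point ($\min R_i$ or $\max R_i$) on that side. We set $\sgn0=1$.

\begin{algorithm}[t]
\caption{Decoding $z_1,\dots,z_t$}\label{alg:decode}
\begin{algorithmic}[1]
\State choose $I\ge1$ with $\ell_I\ge t$ and set $R_I\leftarrow[1,t]$
\For{$i=I,I-1,\dots,0$}
  \State test every testable block of level $i$ that meets $R_i$
  \If{the kept runs contain at least $N_i$ testable blocks}
    \State declare level $i$ \emph{full} and let $\cL_i$ be the latest $N_i$ of these blocks
    \State discard all blocks earlier than those in $\cL_i$
  \EndIf
  \State $R_{i-1}\leftarrow$ what remains of the kept runs and their flanks, within $[1,t]$
\EndFor
\If{no level is full} \Return $0$ \EndIf
\State $i\leftarrow$ the lowest full level
\If{$i=0$} \Return $\sgn\beta_v$, where $\{v\}$ is the block in $\cL_0$ \EndIf
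\State \Return $\sgn\sum\Phi_{J'}$, over the passing children $J'$ of the blocks in $\cL_i$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Decoder]\label{lem:decoder}
Algorithm~\ref{alg:decode} satisfies Theorem~\ref{thm:channel}(a).
\end{lemma}

\section{Conclusions}

\noindent
Positive probabilities make the long-run analysis of one-sided POSGs and of games with
public observations well posed and computable. We have shown that they do neither for
two-sided POSGs. The state forgets its past, but the agents do not, and local
incentives can force an agent's memory to act as a reliable store.

Our games are very large, and the hiding property is an exact identity, so we make no
claim about small perturbations of them. It remains open whether almost every POSG has
a uniform value, and whether the $n$-stage values of a positive POSG always converge.

\clearpage
\appendix

\section{Proofs of Main Results}\label{app:proofs}

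\subsection{One-Sided Games and Positive Transitions}

\begin{proof}[\textbf{Proposition~\ref{prop:onesided}}]
Let $F_n(\pi)$ be the value of the total reward over $n$ stages when the initial state
has law $\pi$ and only agent~2 sees it. It is a maximum of linear functions of $\pi$,
hence convex. Let $m_n$ and $m_n'$ be its minimum and maximum.

Suppose that agent~2 plays a fixed action and then plays optimally for agent~1's
posterior, which she can compute. All entries of this posterior are at least $p$, so
it is a mixture that gives weight $p$ to a minimiser of $F_n$. Hence
$m'_{n+1}\le\|r\|_\infty+pm_n+(1-p)m_n'$. Also $m_{n+1}\ge m_n-\|r\|_\infty$. By
induction, $m_n'-m_n\le2\|r\|_\infty/p$.

By the minimax theorem, applied to the game in which agent~2 also picks the initial
state, agent~1 has an $n$-stage strategy that secures $m_n$ from every state.
Restarting it every $n$ stages gives $\lowV\ge m_n/n$. Agent~2 sees the state at the
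start of each period, so likewise $\uppV\le m_n'/n$. \qed
\end{proof}

\begin{proof}[\textbf{Lemma~\ref{lem:positive}}]
Let $W(o\mid s,a)$ be the observation kernel, and let $\bar W$ and $\bar r$ be the
averages of $W$ and $r$ over $s$. For a small rational $\eta>0$, replace each new state
with probability $\eta$ by a uniform one, independently of everything else, and use
\[
\widetilde W=(W-\eta\bar W)/(1-\eta),\qquad \tilde r=(r-\eta\bar r)/(1-\eta).
\]
If $\eta$ is small, then $\widetilde W>0$, so the game is positive, and
$\|\tilde r\|_\infty\le2\|r\|_\infty$. The averages of $\widetilde W$ and $\tilde r$
over $s$ are $\bar W$ and $\bar r$. Therefore, given all earlier actions and
observations and the current actions, the observation law and the expected reward are
exactly those of the original game. This would hold at the first stage too if the
initial state were also replaced with probability $\eta$. Omitting that replacement
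changes each expected reward by at most $4\eta\|r\|_\infty$. \qed
\end{proof}

\subsection{The Channel}

\begin{proof}[\textbf{Lemma~\ref{lem:frames}}]
Let $d$ be a power of $4$ and $H$ a Hadamard matrix of order $d$. For each frame use the
columns of $SH/\sqrt d$, where $S$ is an independent random diagonal sign matrix. An
inner product across two frames is an average of $d$ independent uniform signs, so it
exceeds $1/4$ in absolute value with probability at most $2e^{-d/32}$. There are
polynomially many pairs. A suitable choice therefore exists for large $d$, and can be
found by search. \qed
\end{proof}

\noindent
We will often use that a good $\Hw$-wire identifies core $n+1$ at its end with core $n$
at its source, for $0\le n<U$. By (I1), it preserves the mode and increases the phase
by one.

\begin{proof}[\textbf{Lemma~\ref{lem:hier}}]
(a) For $j=0$ this is (D1). Assume it for $j$, let $[v-2\ell_{j+1},v]$ be
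$(j{+}1)$-sound, and suppose that one of $v-\ell_{j+1},v$ has height at least $j+1$.
Along the progression of step $\ell_j$ from $v-\ell_{j+1}-\ell_j$ to $v$, the heights
alternate between $j$ and values above $j$. As $U$ is even, both $v-\ell_{j+1}$ and $v$
have height above $j$. Their predecessors in the progression have height $j$ and are
joined by $b$ good $\Hw$-wires, so exactly one of them has a low phase. Thus exactly
one of $v-\ell_{j+1},v$ has height $j+1$.

(b) For $j=0$, use (D1)--(D3). Let $j\ge1$. We first show that, if
$m\in[v-2\ell_j,v]$ has height $j$, then
\begin{equation}\label{eq:route}
\fout(m-1)=\fout(m-\ell_{j-1}).
\end{equation}
For $i<j-1$, the time $m-\ell_i$ has height $i$ by (a), and has a high phase. By (I2)
and $b-1$ good $\Hw$-wires, $\fout(m-\ell_i)$ is the triple of names in
$\fin(m-\ell_{i+1}+\ell_i)$. The latter time has height $i$, and its phase minus one is
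$c(m-\ell_i)-b$, which is low. So a $\Vw$-wire of level $i+1<j$ ends there, with source
$m-\ell_{i+1}$. It is good, and hence $\fout(m-\ell_i)=\fout(m-\ell_{i+1})$. This proves
\eqref{eq:route}. By (D2), the three names at $m$ form the triple
$\fout(m-\ell_{j-1})$.

Consider an $\Hw$-wire of level $j$ from $m=v-2\ell_j$ to $v$. Both ends have height $j$
by (a). The time $v-\ell_{j-1}$ has height $j-1$ and a low phase. By (I2) and $U$ good
$\Hw$-wires of level $j-1$,
\[
\fout(v-\ell_{j-1}).\mathit{old}=\fout(m-\ell_{j-1}).\mathit{new}.
\]
The left side is the name presented at $v$, and the right side is the name issued at $m$.

Consider a $\Vw$-wire of level $j$ from $m=v-\ell_{j-1}$ to $v$. Here $h(v)=j-1$, and the
$\Hw$-wire from $m-\ell_{j-1}$ to $v$ is good. So $c(m-\ell_{j-1})=c(v)-1$ is low, and
$h(m)=j$ by (a). By (I3), the name presented at $v$ is
$\fout(m-\ell_{j-1}).\mathit{vert}$, which is the name issued at $m$.

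(c) Take a $(j_0{+}1)$-sound interval of large length $L$. Constants may depend on
$j_0$, and we ignore boundedly many times at the ends. Let $Q_0$ be the times with flag
$0$, and let $Q_{j+1}=\{v-\ell_j: v\in Q_j,\ c(v)=1\}$. By (a), for $j\le j_0$ the set
$Q_j$ is a progression of difference $2\ell_j$ of times of height $j$. The mode is
constant on it.

Let $n_a(j)$ be the value of counter $a$ after $j$ steps. We claim that $Q_j$ carries the
control state after $j$ steps, and that its marks $\mu_a$ have frequency
$2^{-n_a(j)}+O(1/L)$. For $j=0$ this is (I4). Assume it for some $j<j_0$. By (I4), the
frequency is $1$ if the counter is claimed zero, and at most $1/2+O(1/L)$ otherwise. So
for large $L$ the claims are true. Apply (I5) at the times $v\in Q_j$ with $c(v)=1$,
whose $\Vw$-wires are good. It gives the next control state on $Q_{j+1}$. Summing its
equations, in which the carries telescope, shows that the frequency is multiplied by
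$2^{-\Delta_a}$, up to $O(1/L)$. This proves the claim. But then $Q_{j_0}$ carries a
halting state, which no core does. \qed
\end{proof}

\begin{proof}[\textbf{Lemma~\ref{lem:cert}}]
(a) Every path joins $y-2\ell_j$ to $y$, and the two ends of a step of cost zero have
the same secret.

(b) The unit steps have cost zero. Let $(e,n)$ be valid. Then $h(p_0)=0$. Suppose that
$h(p_i)=i<j$. By Lemma~\ref{lem:hier}(a), the next $n_i$ steps are $\Hw$-wires of level
$i$. They are good, so they lead to a time of height $i$ and phase $c(p_i)-n_i$. By
validity the following step is a $\Vw$-wire, and $c(p_{i+1}-\ell_i)=c(p_i)-n_i-1$ is
low, so $h(p_{i+1})=i+1$. Thus all other steps of the ladder are wires of level at most
$j$, and so is the step ending at $p_j$. For $i<j$, the shift $2\ell_j$ is a multiple of
$U\cdot2\ell_i$, so it preserves the height and the phase of these times of height $i$.
Hence the translated steps are such wires too. All of these wires are good.

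(c) Write $T_j(y)$ as $b^{-j}$ times the sum, over all $2U^j$ pairs $(e,n)$ and the at
most $2Uj+3$ steps of each path, of $\one[(e,n)\text{ valid}]$ times the cost of the
step. Validity is a product of $j+1$ label indicators, which we replace by their test
readings. We replace a cost by the reading of $\chi$, or by $3$ minus the inner product
of the two token readings. The factors of each term are independent, so the result is
unbiased. Each term is at most $Cb^{-j}2^{j+1}$ in absolute value and involves at most
$j+3$ times, at fixed offsets from $y$. Since $U=2b$, the total change caused by one
$\zeta_v$ is at most $C(j+3)(2Uj+3)4^j\le C8^j$, for a larger $C$. \qed
\end{proof}

\begin{proof}[\textbf{Theorem~\ref{thm:channel}(b)}]
For $v\in\mathbb{Z}$, let $\hat h(v)$ be the least $j$ such that
$\lfloor v/\ell_j\rfloor$ is even. It is finite for $v\ge0$. We define cores at all $v$
with $j=\hat h(v)<\infty$. Put $n(v)=\lfloor v/(2\ell_j)\rfloor$, $f(v)=\one[j>0]$ and
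$c(v)=n(v)\bmod U$. Then $\hat h(v\pm2\ell_j)=j$ and $\hat h(v+\ell_j)>j$. Moreover,
$\lfloor(v+\ell_j)/\ell_{j+1}\rfloor=\lfloor n(v)/b\rfloor$, so $\hat h(v+\ell_j)=j+1$
exactly when $c(v)$ is low.

Draw independent uniform names $u^{\Hw}_m,u^{\Vw}_m$ for all $m\in\mathbb{Z}$. With
$m=v+\ell_j$, set
\[
\fout(v)=\big(u^{\Hw}_m,\ u^{\Hw}_{m-2\ell_{\hat h(m)}},\ u^{\Vw}_m\big),
\]
using a fixed middle entry if $\hat h(m)=\infty$. Let $\fin(v)$ be the summary at
$v-\ell_j$ if $c(v)-1$ is low, and a fixed value otherwise. The mode at $v$ is that of
$\mach$ after $j$ steps. If counter $a$ then has value $n_a(j)$, let $\mu_a(v)=1$ exactly
when $2^{n_a(j)}$ divides $n(v)$. Core $n$ of $x_v$ is the core at $v-2n\ell_j$, and the
relay is $u^{\Hw}_{v-1}$.

Along a progression of difference $2\ell_{j+1}$ of such times with $c(v)-1$ low, any sum
of consecutive left sides of (I5) is at most $4+2U$ in absolute value. So we can take the
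carries to be partial sums. Elsewhere they are $0$.

The packet of type $T$ issued at $v$ has name $u^T_v$, an independent uniform token for
$\theta$, and an independent uniform signature from its frame. The presented
$\Hw$-packet is the one issued at $v-2\ell_j$. The presented $\Vw$-packet is the one
issued at $v-\ell_j$ if $c(v)-1$ is low. Otherwise it is drawn afresh in the same way,
with a new uniform name.

We check the second part of (I2). If $c(v)$ is high and $m=v+\ell_j$, then $\fin[b-1]$
is the summary at $m-\ell_{j+1}$. That time has $\hat h=j+1$, so its $\fout$ is also the
triple attached to $m$. The other rules are immediate. So $x_v\in X$ for all $v\ge1$,
and there are no violations.

The readings of labels and violations clearly do not depend on $\theta$. Each packet is
issued at most once and presented at most once. Condition on all names and tokens, so
that the signatures are independent. For one packet $(u,\lambda,w)$, the probability of
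given values of its two leak readings is a constant times
\[
(1+\langle a,u+w\rangle)(1+\omega\langle a',u-w\rangle),
\]
where $a,a'$ are determined by those values, and are $0$ for an absent reading. A uniform
element of any frame has mean $0$ and covariance $I/d$. Averaging over $w$ therefore
gives
\[
1+\langle a+\omega a',u\rangle
+\omega\big(\langle a,u\rangle\langle a',u\rangle-\langle a,a'\rangle/d\big),
\]
whatever the message and token. Distinct packets have independent uniform names, and
averaging over $u$ gives $1$. So all these readings are jointly uniform, independently of
the tokens and of $\theta$. Finally, the two readings of a token involve at most two of
its entries, and any two entries are uniform on $\Theta^2$ whatever $\theta$ is. \qed
\end{proof}

\subsection{The Decoder}

\noindent
Each use of ``$\Lambda$ large'' below is an explicit inequality, required for all $i$. It
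compares a power of $\rho_i$ with $C$ times a smaller power, or with
$C(i+\log\Lambda)^2$, and so holds for all $\Lambda$ above a computable bound.

\begin{proof}[\textbf{Lemma~\ref{lem:tame}}]
The loads of the children of $J$ sum to at most $D(J)$. So one of them is at most
$3\tau_i/U\le3U^{-0.1}\tau_{i-1}\le\tau_{i-1}$.

If $\ell_i\le\Lambda$, then $3\tau_i<\Lambda$, so a tame block contains no violation. The
remaining claims then follow from (D1).

Let $\ell_i>\Lambda$. By (D1) and Lemma~\ref{lem:cert}(a), for each shift
$n\in\{1,2\ell_0,\dots,2\ell_{i-2}\}$ at most $3\tau_i$ times $y\in J$ have
$\theta_y\ne\theta_{y-n}$. Every $n<\ell_i$ is a sum of at most $U^2+Ui$ such shifts. So
for each $n$, at most $3\tau_i(U^2+Ui)$ pairs in $J$ at distance $n$ have different
secrets. By averaging, some time in $J$ disagrees with at most
\[
6\tau_i(U^2+Ui)<\ell_{i-2}/10
\]
others, for $\Lambda$ large. This defines $\maj(J)$, and shows that it is also the
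majority in each child.

Suppose that the preceding block $J^-$ is tame too. Among the first $2\ell_{i-2}$ times
$y$ of $J$, all but at most $\ell_{i-2}/5+3\tau_i<2\ell_{i-2}$ satisfy
$\maj(J)=\theta_y=\theta_{y-2\ell_{i-2}}=\maj(J^-)$. \qed
\end{proof}

\begin{proof}[\textbf{Lemma~\ref{lem:tests}}]
Write $\rho=\rho_i$ and $\tau=\tau_i$. By Lemma~\ref{lem:cert}(c), changing one
$\zeta_v$ changes the numbers $\widehat D(J)$ of level $i$ by at most
$C8^i=C\ell_i^{0.01}\le\rho^{0.02}$ in total. Changing one $\alpha_v$ changes them by at
most $4\Lambda\le\Lambda\rho^{0.02}$. The logarithm of the probability of either outcome
of a test is $\rho^{-0.7}$-Lipschitz in $\widehat D(J)$. Since
$\kappa_i=\kappa_{i+1}+\rho^{-0.68}$, Bayes' rule gives (b).

For (a), note that $\kappa_i\le(\log_U\Lambda+2)\rho^{-0.68}\le\rho^{-0.6}$. The true law
is a product measure. So if an event depends only on coordinates whose joint change alters
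$F$ by at most $a$, the tilt multiplies its probability by at most $e^a$.

The certificate part of $\widehat D(J)$ depends on at most $2\rho$ of the $\zeta_v$. By
bounded differences, under the tilt it is more than $\tau/4$ away from its true mean with
probability at most
\[
2\exp\big(2\rho^{0.4}-\rho^{0.76}/16\big).
\]
The part $\Lambda\sum_{y\in J}\alpha_y$ is a sum of at most $\rho\Lambda^3$ terms, which
are independent under the true law and have range $4\Lambda^{-2}$. For it, the
corresponding bound is
\[
2\exp\big(\Lambda\rho^{0.4}-\Lambda\rho^{0.8}/128\big).
\]
If $|\widehat D(J)-D(J)|\le\tau/2$, the test errs with probability at most
$\exp(-\rho^{0.2}/2)$. For $\Lambda$ large, the three bounds sum to at most
$\varepsilon_i$. \qed
\end{proof}

\noindent
We record two consequences of the definition of clean blocks, for an admissible block $J$
of level $i$. The first follows by induction, and the second follows from the first and
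Lemma~\ref{lem:cert}(b), or directly from the definition if $i=0$.
\begin{enumerate}
\item[(C1)] If $i\ge1$ and all blocks of level $i-1$ in $3J$ are clean, then $3J$ is
$(i{-}1)$-sound. If $J$ itself is clean, then also $2J$ is $i$-sound.
\item[(C2)] If $J$ is clean, then $\chi_y=0$ and $T_j(y)=0$ for all $y\in1J$ and $j<i$.
\end{enumerate}
By (C2), the testable neighbours of a clean block are quiet, and a block whose children
are all clean has load zero.

\begin{proof}[\textbf{Lemma~\ref{lem:phi}}]
For $J=\{v\}$, the mean is $\omega_{v-1}\chi_{v-1}+\omega_v\chi_{v+1}$. If $J$ is tame,
then $\chi_v=0$ and $\omega_{v-1}=\omega_v=\omega(J)$. Both claims follow.

Let $i\ge1$, and put $\Sigma=\sum_{J'\text{ linked}}\Phi_{J'}$. Given the outcomes of the
$7U$ tests, the readings follow an $(i{-}1)$-tilt by Lemma~\ref{lem:tests}(b). So the
induction hypothesis applies to the conditional mean of each $\Phi_{J'}$. Equation
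\eqref{eq:psi} holds under any tilt.

Suppose first that all blocks of level $i-1$ in $3J$ are clean. Then $\E\Sigma=0$. By
(C1), the secret is constant on $3J$, and by Lemma~\ref{lem:hier}(b) every bad wire in
\eqref{eq:psi} is fresh. By \eqref{eq:sig}, good wires contribute $0$, and each bad wire
contributes $\omega_v$ times a number that is at least $1$. This proves both claims in
this case.

Now suppose that $3J$ contains a dirty block of level $i-1$ and that $J$ is tame. Start at
a quiet child of $J$, which exists by Lemma~\ref{lem:tame}, and walk towards that block
until the first dirty block is reached. Every block visited after the first is a neighbour
of a clean block, so all visited blocks are quiet. If no test errs, then some dirty block
is therefore linked. In addition, by Lemma~\ref{lem:tame}, every linked block is then tame
with majority $\maj(J)$. So for such outcomes the conditional mean of $\omega(J)\Sigma$ is
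at least $1$. Hence
\[
\omega(J)\,\E\Sigma\ge1-7U\varepsilon_{i-1}(1+7UM_{i-1})\ge\tfrac12
\]
for $\Lambda$ large, and $\omega(J)\,\E\Phi_J\ge(P_i+1)-P_i=1$. \qed
\end{proof}

\begin{proof}[\textbf{Lemma~\ref{lem:decoder}}]
\textbf{Errors of tests.}
At most $11$ blocks of any level meet $[1,t]$ without being testable. So at most
$3U(N_{i+1}+11)$ blocks are tested at level $i$ of the loop. Given the outcomes at higher
levels, the readings follow an $(i{+}1)$-tilt. By Lemma~\ref{lem:tests}, some test in the
loop errs with probability at most $\sum_i3U(N_{i+1}+11)\varepsilon_i$. Since
$\log N_i\le C(i+1)^2$, this is at most $\varepsilon/4$ for $\Lambda$ large. Until the last
step of the proof, assume that no test in the loop errs.

\startpara{Structure of the regions}
By Lemma~\ref{lem:tame}, every flank that remains in $R_i$ has a passing child. Each end of
a maximal interval of $R_i$, other than $\min R_i$ and $\max R_i$, lies in a flank of level
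$i+1$. This gives two facts.
\begin{enumerate}
\item[(R1)] An open child of a remaining block of a kept run lies in a kept run.
\item[(R2)] Two passing blocks of level $i$ with no kept run between them have the same
$\maj$.
\end{enumerate}
For (R1), the run of this child extends in each direction until it meets a passing block,
at the latest in the flank at that end of the interval, or until it reaches an extreme
point of $R_i$.

We prove (R2) by downward induction. It suffices to consider two successive passing blocks.
If they lie in the same interval of $R_i$, they are adjacent, since a run between them
would be kept. Lemma~\ref{lem:tame} then applies. Otherwise they lie in the two facing
flanks of successive intervals. No kept run of level $i+1$ separates these flanks, so the
induction hypothesis and Lemma~\ref{lem:tame} apply.

At each positive level the block containing $t$ is not testable, so by (R1) it lies in a
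kept run. Hence the time $t$ either passes or lies in a kept run of level $0$. If no level
is full, the same holds for the time $1$.

\startpara{No level is full}
As $N_0=1$, there is no kept run at level $0$. So the times $1$ and $t$ both pass. Then
$\chi_1=0$, and $\theta_t=\theta_1$ by (R2). Thus $\theta_t$ is the initial secret, and the
output $0$ is correct.

\startpara{Level $0$ is full}
Let $v$ be the latest time in a kept run. It fails, so $\chi_v=1$. If $v<t$, then $v+1$ and
$t$ pass, with no kept run between them, so $\theta_v=\theta_{v+1}=\theta_t$. In either
case $\beta_v$ has mean $\omega_t$. It is independent of the choice of $v$, so its sign is
wrong with probability at most $2\exp(-\Lambda^3/8)\le\varepsilon/4$.

\startpara{The lowest full level is $i\ge1$}
We show by induction on $m<i$ that all passing blocks of level $m$ have majority
$\theta_t$. For $m=0$ there is no kept run and $t$ passes, so (R2) applies. For $m\ge1$,
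take a passing block and the first kept run to its right, which exists because $t$ lies in
one. By (R2), the block has the same majority as the left flank of that run. Nothing is
discarded at level $m$, so this flank has a passing child, whose majority is $\theta_t$.
Lemma~\ref{lem:tame} completes the induction.

Each block in $\cL_i$ fails, so it has positive load, and hence has a dirty child. By (R1),
the failing children of these blocks lie in kept runs, so there are fewer than
$N_{i-1}\le N_i/2$ of them. Thus the following event $\mathcal{E}_i$ holds: level $i$ is
full, all passing children of blocks in $\cL_i$ are tame with majority $\theta_t$, and at
least $N_i/2$ of them are dirty.

\startpara{The final sum}
We now drop the assumption that no test errs. The event $\mathcal{E}_i$ is determined by
the outcomes of the loop at levels $i-1$ and above. Condition on such outcomes for which it
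holds. The readings then follow an $(i{-}1)$-tilt. Split the at most $UN_i$ passing children
$J'$ into nine classes, so that the sets $4J'$ are disjoint within each class.

If we also fix all readings outside $4J'$, those inside are still distributed as under an
$(i{-}1)$-tilt. So by Lemma~\ref{lem:phi}, the mean of $\omega_t\Phi_{J'}$, given the
earlier terms of its class, is at least $\one[J'\text{ dirty}]$. By Azuma's inequality, the
sum over a class falls short of the sum of its conditional means by $N_i/20$ or more with
probability at most
\[
\exp\big(-N_i/(3200\,UM_{i-1}^2)\big)\le\exp(-2^{i+2}/\varepsilon)\le\varepsilon2^{-i-2}/9 ,
\]
where we assume, as we may, that $\varepsilon\le1$. If this happens for no class, then
$\omega_t\sum\Phi_{J'}\ge N_i/2-9N_i/20>0$. Summing over the classes and over $i\ge1$, the
probability that some $\mathcal{E}_i$ holds and its sum has the wrong sign is at most
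$\varepsilon/4$. The total probability of failure is below $\varepsilon$. \qed
\end{proof}

\begin{proof}[\textbf{Theorem~\ref{thm:channel}}]
The channel is computable, part (b) was proved above, and part (a) is
Lemma~\ref{lem:decoder}. For (c), Lemma~\ref{lem:hier}(c) and (C1) give a level $I\ge2$,
independent of $t$ and the inputs, such that every admissible block of level $I-1$ is
dirty. Run Algorithm~\ref{alg:decode} from this level, with $R_I=[1,t]$, declaring all
blocks of level $I$ open without testing them. For large $t$, level $I$ is full, so the
output is not $0$. The proof of Lemma~\ref{lem:decoder} used the failure of a block in
$\cL_i$, for $i\ge1$, only to find a dirty child. It therefore applies unchanged. Note that
$I$ is used by the decoder only, and not by the channel. \qed
\end{proof}

\subsection{The Games}

\noindent
By Lemma~\ref{lem:positive}, it suffices to construct games in which the next state is a
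function of the joint action and all pairs of observations have positive probability. We
allow errors that are constant multiples of $\varepsilon$.

\begin{proof}[\textbf{Theorems~\ref{thm:undec} and~\ref{thm:nonerg}}]
Take the channel of Theorem~\ref{thm:channel}. The states are $X\cup\{*\}$. In state $s$,
the blind agent~1 chooses $x\in X$ and agent~2 chooses a guess $g\in\{-1,0,1\}$. The reward
is $-g\,\omega(s)$, agent~2 observes $z\sim W(\cdot\mid s,x)$, and the next state is $x$.
Since agent~1 is blind, the inputs are independent of the noise in the channel.

Start from $*$. If $\mach$ does not halt, agent~1 draws a uniform secret and uses the
hiding inputs. Every expected reward is then $0$. Agent~2 also secures $0$, by guessing
$0$. If $\mach$ halts, agent~2 guesses at stage $t+1$ by applying the decoder of (c) to
$z_1,\dots,z_t$. From stage $t_0+1$ on, every expected reward is at most $-1+2\varepsilon$.
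Rewards are never below $-1$. This proves Theorem~\ref{thm:undec}.

For Theorem~\ref{thm:nonerg}, take a machine that does not halt, $s=*$ and any $s'\in X$.
From $s'$, agent~2 uses the decoder of (a), and guesses $\omega(s')$ at the first stage and
whenever the decoder returns $0$. Each guess is correct with probability at least
$1-\varepsilon$. \qed
\end{proof}

\begin{proof}[\textbf{Theorem~\ref{thm:novalue}}]
Give each agent a copy of the channel for a machine that does not halt. The state is the
pair of previous inputs, initially $(*,*)$. At stage $t$, agent~$i$ chooses an input
$x^i_t$, a guess $g^i_t\in\{-1,0,1\}$ and a \emph{move}. A move of agent~1 is a function
$a_t:\{\pm1\}\to\{\pm1\}$, and a move of agent~2 is a sign $e_t$. Each agent observes the
output of the opponent's channel and a separate reading of each coordinate of the
opponent's move. We denote these readings by $\hat a_t(\pm1)$ and $\hat e_t$. They take
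values $\pm2$. The reward is
\[
\tfrac12a_t(e_t)\big(k(x^1_t)-e_tk(x^2_t)\big)-g^2_t\,\omega(x^1_{t-1})+g^1_t\,\omega(x^2_{t-1}).
\]
Put $k_i=k(x^i_1)$ and $G_t=\frac12a_t(e_t)(k_1-e_tk_2)$.

\startpara{Reduction to fixed bits}
Call a strategy of agent~$i$ \emph{faithful} if it draws a uniform secret, uses the hiding
inputs, guesses with the decoder of (a), and chooses its moves using only $k_i$, its past
moves, the readings of the opponent's moves and fresh randomness. Call it \emph{neutral}
if, in addition, its moves do not use $k_i$.

Let agent~2 be faithful. The outputs of her channel are independent of her secret, so the
last term of the reward has mean zero. Her moves and inputs ignore the outputs of agent~1's
channel, so agent~1's inputs are independent of the noise in that channel. By binding,
\[
\E[g^2_{t+1}\,\omega(x^1_t)]\ge\Prob(k(x^1_t)\ne k_1)-2\varepsilon .
\]
The first term of the reward is at most $G_t+\one[k(x^1_t)\ne k_1]$. Hence
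\[
\gamma_n\le\tfrac1n\textstyle\sum_{t\le n}\E G_t+2\varepsilon+\tfrac1n .
\]
Symmetrically, $\gamma_n\ge\frac1n\sum_{t\le n}\E G_t-2\varepsilon-\frac1n$ if agent~1 is
faithful. It remains to bound $\E G_t$.

\startpara{Exhausting the opponent's information}
Fix a strategy of one agent, and consider the neutral replies of the other. Let $\xi_t$ be
the conditional expectation of the fixed agent's bit $k_i$, given the replying agent's
moves and move readings through stage $t$. This is a bounded martingale. Choose a neutral
reply and a time $T\ge1$ for which $\E\xi_T^2$ is within $\varepsilon^2$ of its supremum
over all such choices. For every neutral continuation after $T$ and all $t>T$,
\begin{equation}\label{eq:exhaust}
\E|\xi_t-\xi_T|\le(\E\xi_t^2-\E\xi_T^2)^{1/2}\le\varepsilon .
\end{equation}

\startpara{The reply of agent 2}
After stage $T$, agent~2 draws a sign $e$ with probability $(1+ek_2\xi_T)/2$ and plays it
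for ever. Apart from her secret and channel inputs, the play has the same law as under the
neutral continuation that draws $e$ uniformly. Given this play, $k_2$ has mean $e\xi_T$. So
for $t>T$, by \eqref{eq:exhaust},
\[
\E G_t=\tfrac12\E[a_t(e)(k_1-\xi_T)]=\tfrac12\E[\hat a_t(e)(k_1-\xi_T)]
=\tfrac12\E[\hat a_t(e)(\xi_t-\xi_T)]\le\varepsilon .
\]
Thus $\limsup_n\gamma_n\le3\varepsilon$.

\startpara{The reply of agent 1}
Let $A$ be the event $|\xi_T|\le1/2$. After stage $T$, agent~1 plays the constant function
$k_1$ on $A$, and plays $e\mapsto-e\sgn\xi_T$ on the complement $A^c$. The moves, their
readings and $k_2$ have the same joint law as under the neutral continuation that uses a
fresh fair sign in place of $k_1$.

On $A$, the bit $k_1$ is a function of agent~1's moves, and $G_t=\frac12(1-k_1e_tk_2)$ for
$t>T$. By \eqref{eq:exhaust},
\[
\E[\one_Ak_1e_tk_2]=\E[\one_Ak_1e_t\xi_T]+\E[\one_Ak_1\hat e_t(\xi_t-\xi_T)]
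\le\tfrac12\Prob(A)+2\varepsilon .
\]
On $A^c$ we have $G_t=\frac12(k_2-e_tk_1)\sgn\xi_T$, and $k_1$ is uniform and independent of
$(e_t,\xi_T)$. So $\E[\one_{A^c}G_t]=\frac12\E[\one_{A^c}|\xi_T|]\ge\frac14\Prob(A^c)$.
Together these give $\E G_t\ge\frac14-\varepsilon$ for $t>T$, and therefore
$\liminf_n\gamma_n\ge\frac14-3\varepsilon$. \qed
\end{proof}

\end{document}
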